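\documentclass[11pt, a4paper]{amsart}

\newcommand{\inv}{^{-1}}
\newcommand{\tto}{\buildrel * \over \rightarrow }
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ovr}[1]{\overline{ #1 }}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Context--Free Multiplication Tables and Thin Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Hyperbolicity of a group is a geometric property, but it can be
recognized from a formal language. Duncan and Gilman call a semigroup
word hyperbolic when its multiplication table, written in terms of a
regular set of representative words, is context--free. They justify
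the name by showing that a group has this property exactly when it is
hyperbolic in Gromov's sense~\cite[Corollary~4.3]{DG}. We give a short
proof of their theorem which assumes only textbook facts about
regular and context--free languages.

A context--free table makes triangles of shortest representatives
thin, and the difficulty is to pass from these triangles to geodesic
ones. In~\cite{DG} this step is quoted from~\cite{Gi}, where it takes a
bisection estimate, a triangulation of every cycle, and a further
theorem deducing hyperbolicity from such triangulations. Today one
would quote the guessing geodesics criterion~\cite{Bo,Ha,MaS} instead.
The direct proofs of that criterion known to us, such as those
in~\cite{Bo,Sh}, have two stages. Repeated bisection gives a logarithmic
bound on the distance from a chosen path to a geodesic, and a second
argument, at a point where this distance is greatest, improves the
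bound to a constant.

We replace both stages by one linear inequality. Let $\delta$ be the
thinness constant, and walk along the geodesic in steps of length
$4\delta$, starting at the vertex nearest to a given point $p$ of the
chosen path. Each step loses only $\delta$, while after $i$ steps the
distance from $p$ is at least $2\delta i$. This argument, given in
Theorem~\ref{criterion}, is the new part of the paper. The others are
known arguments, streamlined and written out in full, and they are
credited where they occur.

\section{Background}

The facts in this section may be found in~\cite{Be,HU}. Alphabets are
finite, $\e$ is the empty word, $\abs w$ is the length of a word $w$,
and $w^r$ is its reversal. Union of languages is written $+$.

\subsection{Automata and Transductions}

The regular languages are those accepted by finite automata, which
need not be deterministic. They are closed under union, product,
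complement and homomorphism. A rational transduction is a subset of
$\Delta^*\times\Sigma^*$ built from finite sets by union, product and
generation of submonoids. An example is a homomorphism
$f:\Delta^*\to\Sigma^*$, identified with its graph
$\bigl(\sum_{a\in\Delta}(a,f(a))\bigr)^*$.

\subsection{Context--Free Grammars}

We write $\to$ for one step of a derivation and $\tto$ for any number
of steps. Context--free languages are closed under rational
transductions and under intersection with regular languages. One which
omits $\e$ has a grammar in Chomsky normal form, where the righthand
side of each production is a terminal or a pair of nonterminals. The
yield of a node in a derivation tree is the word spelled by the leaves
below it.

\section{Definitions and Initial Results}

The first two definitions are those of~\cite{DG}.

\begin{definition}
Let $S$ be a semigroup. A choice of generators is a homomorphism
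$w\mapsto\ovr w$ from $\Sigma^+$ onto $S$, and a combing is a language
$R\subset\Sigma^+$ which maps onto $S$. A word of $R$ is minimal if no
shorter word of $R$ has the same image. The multiplication table of $R$
is
$$
T=\set{u\#v\#w^r\mid u,v,w\in R,\ \ovr u\,\ovr v=\ovr w},
$$
where $\#$ is a new letter.
\end{definition}

\begin{definition}\label{hyperbolic}
$S$ is word hyperbolic if, for some choice of generators, it has a
regular combing whose multiplication table is context--free.
\end{definition}

Let $S^1$ be $S$, with an identity adjoined if it has none, and put
$\ovr\e=\ovr\#=1$. The Cayley graph $\G$ has vertex set $S^1$ and an
edge labeled $a$ from $q$ to $q\ovr a$ for each vertex $q$ and each
$a\in\Sigma$. Thus a word labels one path from each vertex.

In any connected graph $d$ denotes the distance between vertices,
measured without regard to the direction of edges, and a geodesic is a
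path realizing the distance between its ends. We treat a path as a
sequence of vertices, and write $B_n(X)$ for the set of vertices within
$n$ of $X$.

\begin{definition}
A triangle is $\delta$--thin if each side lies within $\delta$ of the
union of the other two. A graph is hyperbolic if for some $\delta$ all
its geodesic triangles are $\delta$--thin. A group is hyperbolic as a
group if it has a hyperbolic Cayley graph.
\end{definition}

As in~\cite{Gi} only vertices are considered here; admitting interior
points of edges changes nothing but the constant. The following
familiar observation will be used twice.

\begin{lemma}\label{crossing}
A path which begins in $X$, ends in $Y$, and lies in $B_n(X\cup Y)$ has
a vertex within $n+1$ of both $X$ and $Y$.
\end{lemma}

\begin{proof}
Take its last vertex in $B_n(X)$. Either this is the end of the path,
or the next vertex is in $B_n(Y)$.
\end{proof}

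\section{Geometry}

We first extract thin triangles from a grammar. The next result is
\cite[Theorem~4.1]{DG}, and the proof is the one given there with its
two cases merged. The idea of replacing yields by short words goes back
to Muller and Schupp~\cite{MuS}.

\begin{theorem}\label{thin}
Let $R$ be a combing of a semigroup, and suppose its table $T$ is
context--free. There is an integer $\delta\ge1$ such that if
$u\#v\#w^r\in T$ and $w$ is minimal, then the path $w$ from any vertex
$q$ of $\G$ lies within $\delta$ of the path $uv$ from $q$.
\end{theorem}

\begin{proof}
Take a grammar for $T$ in Chomsky normal form, discard the nonterminals
which derive no terminal word, and choose $k$ so that each of the rest
derives a terminal word of length at most $k$. In a derivation tree for
$u\#v\#w^r$ the yield of any nonterminal node may be replaced by such a
word, and the result is again in $T$. Call this shortening the node.

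Fix an edge of the path $w$, and let $X$ be the lowest node above both
the corresponding letter of $w^r$ and the second $\#$. The left child
of $X$ lies above the $\#$, and the right child $Z$ lies above the
letter. So there are factorizations $u\#v=s_1s_2$ and $w=w_1w_2w_3$,
with our edge in $w_2$, such that $Z$ yields $w_2^r$ and $X$ yields
$s_2\#w_3^rw_2^r$.

Shortening $Z$ replaces $w$ by a word of $R$ which also represents
$\ovr{uv}$. Since $w$ is minimal, $\abs{w_2}\le k$.

Shortening $X$ gives $s_1xw_1^r\in T$ with $\abs x\le k$. The second
$\#$ of this word must be in $x$, so $x=y\#z^r$ and
$\ovr{s_1y}=\ovr{w_1z}$. Hence $d(q\ovr{s_1},q\ovr{w_1})\le k$. Now
$q\ovr{s_1}$ is on the path $uv$, and $q\ovr{w_1}$ is within
$\abs{w_2}\le k$ of both ends of our edge. Take $\delta=2k$.
\end{proof}

Next comes the guessing geodesics criterion; compare
\cite[Proposition~3.1]{Bo}. The first assertion is the one which has a
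new proof. The second follows from it in the usual way.

\begin{theorem}\label{criterion}
For each ordered pair of vertices $x,y$ of a connected graph let
$P(x,y)$ be a path from $x$ to $y$. Suppose there are integers
$\delta\ge1$ and $C$ such that
\begin{enumerate}
\item\label{slim} $P(x,z)\subset B_\delta\bigl(P(x,y)\cup P(y,z)\bigr)$
for all $x,y,z$, and
\item\label{local} $P(x,y)$ has diameter at most $C$ whenever
$d(x,y)\le4\delta$.
\end{enumerate}
Then $P(x,y)$ lies within $D=4\delta+2C$ of every geodesic from $x$ to
$y$, and the graph is hyperbolic.
\end{theorem}

\begin{proof}
Let $\sigma$ be a geodesic from $x$ to $y$, let $p\in P(x,y)$, and let
$m_0$ be a vertex of $\sigma$ nearest to $p$. By~(\ref{slim}), $p$ is
within $\delta$ of $P(x,m_0)$ or of $P(m_0,y)$. The hypotheses are
unchanged by reversing all the paths, so we may assume the latter. Mark
vertices $m_0,m_1,\ldots,m_n=y$ along $\sigma$, with $n\ge1$, at
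intervals of $4\delta$, except that the last interval may be shorter or
trivial.

Let $i<n$ be the largest index for which $p$ is within $(i+1)\delta$ of
$P(m_i,y)$. Then $p$ is within $(i+2)\delta$ of $P(m_i,m_{i+1})$. This
is clear if $i=n-1$. Otherwise it follows from~(\ref{slim}) applied to
$m_i,m_{i+1},y$, since $p$ is not within $(i+2)\delta$ of
$P(m_{i+1},y)$. Put $\ell=d(p,m_i)$. By~(\ref{local}) and by the choice
of $m_0$,
$$
\ell\le(i+2)\delta+C
\qquad\text{and}\qquad
4\delta i=d(m_0,m_i)\le d(m_0,p)+\ell\le2\ell .
$$
Hence $\ell\le\ell/2+2\delta+C$, that is, $\ell\le D$.

Now consider a geodesic triangle with corners $x,y,z$, and a vertex $m$
on the side from $x$ to $z$. Cut this side in two at $m$. By the first
assertion and Lemma~\ref{crossing}, some $p\in P(x,z)$ is within $D+1$
of a vertex in each part. These two vertices are at most $2D+2$ apart,
and $m$ lies between them on a geodesic. So $m$ is within $D+1$ of one
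of them, and $d(m,p)\le2D+2$. Finally $p$ is within $\delta$ of
$P(x,y)\cup P(y,z)$, and therefore within $\delta+D$ of the other two
sides. The triangle is $(3D+\delta+2)$--thin.
\end{proof}

\begin{corollary}\label{forward}
If a group $G$ has a combing $R\subset\Sigma^+$ with context--free
multiplication table, then its Cayley graph with respect to $\Sigma$ is
hyperbolic.
\end{corollary}

\begin{proof}
For each $g\in G$ choose a minimal word $w_g\in R$ representing $g$,
and let $P(x,y)$ be the path from $x$ with label $w_{x\inv y}$.
Theorem~\ref{thin} gives condition~(\ref{slim}) of
Theorem~\ref{criterion}. For condition~(\ref{local}) let $C$ be the
greatest length of the finitely many $w_g$ with $d(1,g)\le4\delta$.
\end{proof}

\section{Multiplication Tables of Hyperbolic Groups}

We turn to the converse. Let $\Sigma^+\to G$ be a choice of generators
for a group, and suppose the geodesic triangles of $\G$ are
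$\delta$--thin. Form $\Delta$ by adding to $\Sigma$ a formal inverse for
each letter, so that words over $\Delta$ label the undirected paths of
$\G$. Let $L\subset\Delta^*$ be the set of labels of geodesics,
including $\e$. It is closed under taking subwords and formal inverses.

For $x\in\Delta^*$ let $x(t)\in G$ be the image of the prefix of length
$t$, with $x(t)=\ovr x$ when $t\ge\abs x$. Put $k=2\delta+2$, call
$g\in G$ short if $d(1,g)\le k$, and let $K$ be the finite set
$B_{4\delta+3k}(1)$. Both the automaton and the grammar below come from
the standard fellow traveler property of geodesics.

\begin{lemma}\label{fellow}
If $x,y\in L$ and $\ovr xh=g\ovr y$ with $g,h$ short, then
$h_t=x(t)\inv g\,y(t)$ lies in $K$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By symmetry assume $\abs y\le\abs x$; we may then assume $t\le\abs x$.
The paths $x$ from $1$ and $y$ from $g$ are opposite sides of a geodesic
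quadrilateral whose other sides have length at most $k$. Cutting along a
diagonal shows that $x(t)$ is within $2\delta$ of one of the three
remaining sides, and so within $2\delta+k$ of $g\,y(s)$ for some
$s\le\abs y$. As $t=d(1,x(t))$ and $s=d(g,g\,y(s))$, we have
$\abs{s-t}\le2\delta+2k$. Thus $d(x(t),g\,y(t))\le4\delta+3k$.
\end{proof}

The next lemma is Cannon's theorem~\cite{Ca}. It is proved by letting an
automaton guess a shorter fellow traveler, an idea familiar
from~\cite{E,NS}.

\begin{lemma}\label{regular}
$L$ is regular.
\end{lemma}

\begin{proof}
Form a graph with vertex set $K$ and an edge labeled $c\in\Delta$ from
$g$ to $h$ whenever $\ovr c\,h=g\ovr b$ for some $b\in\Delta+\e$. For
$a\in\Delta$ let $N_a$ be the regular language of labels of paths from
$1$ to $\ovr a$ in this graph. If $x\in N_a$, then multiplying the
relations along the path writes $\ovr{xa}$ as a product of at most
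$\abs x$ generators. Hence $xa\notin L$.

Conversely a word outside $L$ has a prefix $xa\notin L$ with $x\in L$
and $a\in\Delta$. Choose $y\in L$ with $\ovr y=\ovr{xa}$; then
$\abs y\le\abs x$. By Lemma~\ref{fellow}, with $g=1$ and $h=\ovr a$, the
elements $h_0,\ldots,h_{\abs x}$ form a path from $1$ to $\ovr a$ with
label $x$. So $x\in N_a$, and $L$ is the complement of
$\sum_{a\in\Delta}N_a\,a\,\Delta^*$.
\end{proof}

The following result and its grammar are essentially those
of~\cite[Section~4]{Gi}. Allowing empty words in the productions lets us
treat all triangles alike, without comparing them with tripods.

\begin{lemma}\label{grammar}
$M=\set{u\#v\#w\mid u,v,w\in L,\ \ovr{uvw}=1}$ is context--free.
\end{lemma}

\begin{proof}
Take nonterminals $X_g$ for $g\in K$, start symbol $X_1$, and all
productions
$$
X_{\ovr ah\ovr b}\to aX_hb,\qquad X_{gh}\to X_gX_h,\qquad X_1\to\#
$$
with $a,b\in\Delta+\e$ and subscripts in $K$. Every terminal word
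derived from $X_g$ represents $g$. It suffices to derive each word of
$M$, for then $M$ is the intersection of the generated language with the
regular language $L\#L\#L$.

Observe first that
\begin{equation}\label{ladder}
X_g\tto xX_hy\quad\text{if $x,y\in L$, $g$ and $h$ are short, and }
g=\ovr xh\ovr y.
\end{equation}
Indeed Lemma~\ref{fellow}, applied to $x$ and $y\inv$, gives elements
$h_0=g,h_1,\ldots$ of $K$ which are eventually equal to $h$. For each
$t\ge1$ there is a production $X_{h_{t-1}}\to aX_{h_t}b$, where $a$ is
the $t$th letter of $x$ from the left and $b$ is the $t$th letter of $y$
from the right, or $\e$ if there is no such letter.

A word $u\#v\#w\in M$ labels a geodesic triangle. By
Lemma~\ref{crossing} some vertex on the side $w$ is within $\delta+1$ of
a vertex on $u$ and of a vertex on $v$. These three vertices are at most
$k$ apart, and they divide the sides as $u=u_1u_2$, $v=v_1v_2$,
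$w=w_1w_2$. Thus $g=\ovr{u_2v_1}$, $h=\ovr{v_2w_1}$ and $gh$ are short,
and $\ovr{u_1}\,gh\,\ovr{w_2}=1$. Three uses of~(\ref{ladder}) give
$$
X_1\tto u_1X_{gh}w_2\to u_1X_gX_hw_2
\tto u_1\,(u_2X_1v_1)\,(v_2X_1w_1)\,w_2\tto u\#v\#w.
$$
\end{proof}

We can now prove the theorem of Duncan and Gilman, and for every choice
of generators.

\begin{corollary}\label{group}
For any choice of generators $\Sigma^+\to G$ of a group $G$, the Cayley
graph is hyperbolic if and only if some regular combing
$R\subset\Sigma^+$ has a context--free multiplication table. In
particular $G$ is word hyperbolic in the sense of
Definition~\ref{hyperbolic} if and only if it is hyperbolic as a group.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{forward}. For the other it remains only
to rewrite $L$ and $M$ over $\Sigma$. Choose a word $e\in\Sigma^+$ with
$\ovr e=1$ and a homomorphism $f:\Delta^*\to\Sigma^*$ which preserves
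images in $G$. By Lemma~\ref{regular}, $R=ef(L)\subset\Sigma^+$ is a
regular combing. The map $f'(w)=f(w\inv)^r$ is also a homomorphism, and
since $L=L\inv$ the multiplication table of $R$ is
$$
T=\set{ef(u)\,\#\,ef(v)\,\#\,f'(w)e^r\mid u\#v\#w\in M}.
$$
This is the image of $M$ under the rational transduction
$$
(\e,e)\,(f)\,(\#,\#e)\,(f)\,(\#,\#)\,(f')\,(\e,e^r),
$$
so it is context--free by Lemma~\ref{grammar}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} J. Berstel, \emph{Transductions and Context--Free
Languages}, Teubner, 1979.

\bibitem{Bo} B. H. Bowditch, Uniform hyperbolicity of the curve graphs,
\emph{Pacific J. Math.} \textbf{269} (2014), 269--280.

\bibitem{Ca} J. W. Cannon, The combinatorial structure of cocompact
discrete hyperbolic groups, \emph{Geom. Dedicata} \textbf{16} (1984),
123--148.

\bibitem{DG} A. Duncan and R. H. Gilman, Word hyperbolic semigroups,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{136} (2004), 513--524;
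arXiv:math/0204353.

\bibitem{E} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy,
M. S. Paterson and W. P. Thurston, \emph{Word Processing in Groups},
Jones and Bartlett, 1992.

\bibitem{Gi} R. H. Gilman, On the definition of word hyperbolic groups,
\emph{Math. Z.} \textbf{242} (2002), 529--541; arXiv:math/0010123.

\bibitem{Ha} U. Hamenst\"adt, Geometry of the complex of curves and of
Teichm\"uller space, in \emph{Handbook of Teichm\"uller Theory, Vol.~I},
European Math. Soc., 2007, 447--467.

\bibitem{HU} J. E. Hopcroft and J. D. Ullman, \emph{Introduction to
Automata Theory, Languages, and Computation}, Addison--Wesley, 1979.

\bibitem{MaS} H. Masur and S. Schleimer, The geometry of the disk
complex, \emph{J. Amer. Math. Soc.} \textbf{26} (2013), 1--62.

\bibitem{MuS} D. E. Muller and P. E. Schupp, Groups, the theory of ends,
and context--free languages, \emph{J. Comput. System Sci.} \textbf{26}
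(1983), 295--310.

\bibitem{NS} W. D. Neumann and M. Shapiro, Automatic structures,
rational growth, and geometrically finite hyperbolic groups,
\emph{Invent. Math.} \textbf{120} (1995), 259--287.

\bibitem{Sh} T. Shlomovich, A quantitative guessing geodesics theorem,
arXiv:2410.21525.

\end{thebibliography}

\end{document}
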